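# Safe Adversarial Selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** A lottery that draws $k$ items from a population protects every group, but its error is of order $k^{-1/2}$. Two informed adversaries can reduce the error to order $1/k$, but the procedures that do so let them exclude a group whenever they agree to. We determine how much accuracy is compatible with the protection of the lottery. Call a mechanism *safe* if, whatever the parties do, every group's sampling error is within a fixed factor $1+\delta$ of its error under the lottery. For opposed preferences with comparable marginal utilities, the best equilibrium error of a safe mechanism is $k^{-7/8}$, up to logarithmic factors. We construct a mechanism that attains this rate, and determine the whole trade-off between safety and accuracy.

**Keywords:** Nash implementation, collusion, jury selection, sortition, discrepancy.

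## 1 Introduction

An institution that needs a small body to stand in for a large population can draw lots, or it can ask the interested parties. The lottery ignores what the parties know. In exchange, it protects every group in the population, including groups that neither party cares about and groups that the institution cannot observe.

Cohen, Klement, Neeman, and Solan (2026) showed how valuable the parties' knowledge can be. When two parties rank the population in opposite ways, their *Quantile mechanism* selects the most representative sample of size $k$. Its error is of order $1/k$, against $k^{-1/2}$ for the lottery. This performance rests on the conflict between the parties. Acting together, they can make the mechanism select any sample they like. A planner who adopts it therefore loses the lottery's protection on every dimension on which the parties happen to agree.

Must the planner choose? We call a mechanism *$R$-safe* if, for every behavior of the parties and every group, the root mean squared error in the group's number of seats is at most $R$ times that of the lottery. We ask how accurate such a mechanism can be, in all its Nash equilibria, when the parties are in fact adversaries.

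Our main result is that the optimal error is

$$R^{-1/4}\,k^{-7/8}$$

up to logarithmic factors, for every $R$ between $1+\delta$ and $\sqrt k$. An arbitrarily small concession in safety thus improves the rate from $k^{-1/2}$ to $k^{-7/8}$. No safe mechanism, however complex, has a better exponent.

The optimal rate is attained by what we call the *Ballot mechanism*. Each party receives a random number of ballots and writes a ranking of the population on each. A lottery draws a sample that is balanced on all the ballots at once. A few members are then replaced by outsiders whom both parties, according to their first ballots, prefer. A party that lies on its first ballot hands its opponent favorable replacements. Because there are many ballots, the lie gains little in the draw.

Two features of this solution are necessary. The planner needs both parties, and equilibrium play must be allowed to depend on their cardinal preferences. The table gives the rates for fixed $R>1$, omitting logarithms.

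| Procedure | Safe | Error |
|---|---|---|
| Lottery | yes | $k^{-1/2}$ |
| Quantile mechanism | no | $k^{-1}$ |
| Best safe mechanism (Theorem 1) | yes | $k^{-7/8}$ |
| Best safe ordinal mechanism (Theorem 2) | yes | $k^{-1/2}$ |
| Best safe one-player mechanism (Theorem 4) | yes | $k^{-1/2}$ |

Safety requires no assumption on preferences or information. Our accuracy guarantee assumes more than that of Cohen et al.: the game is zero-sum, and marginal utilities are comparable up to a factor $\Lambda$, which the planner need not know. Our lower bounds hold within this class, and hence also in their larger class of preferences.

Section 2 discusses applications, and Section 3 the literature. Section 4 presents the model, and Section 5 the mechanism and the main result. Section 6 treats ordinal mechanisms, non-antagonistic players, and a single player. Section 7 concludes. Proofs are in the Appendix.

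## 2 Application to Juries, Bellwether Trials, and Commissions

**Juries.** Federal juries are to be drawn at random from a fair cross section of the community (28 U.S.C. §1861). The interest at stake is not only that of the litigants. *Powers v. Ohio*, 499 U.S. 400 (1991), recognizes a prospective juror's own right not to be excluded on account of race. Two litigants who disagree about the verdict may both prefer a jury without some group. Safety limits what they can do about it, even if the court never identifies the group.

**Bellwether trials.** In multi-district litigation, a few trials guide the settlement of many claims. Lead counsel and the defendant disagree about whether strong or weak claims should be tried. Both may nevertheless wish to avoid claims that are costly to try, or that would complicate a settlement. The holders of such claims need protection from the two sides together.

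**Redistricting commissions.** Two political parties have opposed interests along the partisan dimension, and a common interest in protecting incumbents. A safe procedure exploits the first without giving way to the second.

Our results concern rates in $k$, and we have not optimized constants. They describe the limits of what selection procedures can achieve, and are not a calibrated proposal for a jury of twelve.

## 3 Related Literature

The closest paper is Cohen et al. (2026), whose mechanism extends the shortlisting procedure of de Clippel, Eliaz, and Knight (2014). Independently, Takatsuji (2026) characterizes the sequences of strikes and affirmative choices that let each litigant secure a proportional jury. These procedures are deterministic, and no deterministic procedure is $R$-safe for $R<\sqrt k$. Kattwinkel, Niemeyer, Preusser, and Winter (2026) also study mechanisms for two opposed agents, with private signals and a binary decision.

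A second literature asks how much balance is compatible with randomness when the planner observes the relevant characteristics. The question goes back to Efron (1971). Benadè, Gölz, and Procaccia (2019) show that stratification barely increases the variance of any unobserved group. Our notion of safety is a strategic version of theirs. Harshaw, Sävje, Spielman, and Zhang (2024) balance many covariates at a small cost in variance, and de Azevedo and Gölz (2026) maximize randomness subject to quotas. Flanigan, Liang, Procaccia, and Wang (2024) study volunteers who misreport their own features. In our problem, all information comes from two parties with a stake in the outcome.

Several of our tools are borrowed. The draw combines the Gram–Schmidt walk of Bansal, Dadush, Garg, and Lovett (2019), as analyzed by Harshaw et al., with the binary rounding of Lovász, Spencer, and Vesztergombi (1986). Lemma 2 adapts the link between matchings and distance to monotonicity in Berman, Raskhodnikova, and Yaroslavtsev (2014). That small rewards can discipline reports of small influence is familiar from Abreu and Matsushima (1992), and bounds on average influence from Al-Najjar and Smorodinsky (2000). The lower bound uses the envelope theorem for saddle points (Milgrom and Segal, 2002) and the work functions of metrical task systems (Borodin, Linial, and Saks, 1992).

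## 4 Model

There are $n$ items, and a *sample* is a set of $k\ge2$ of them. We assume $n\ge2k$ and write $p=k/n$. A *group* is any set $G$ of items. Its excess number of seats in the sample $S$ is

$$D_S(G)=|S\cap G|-p|G|.$$

A *ranking* lists the items from lowest to highest, and its *upper sets* are its final segments. For $g\in\mathbb R^n$ we write $g(S)=\sum_{i\in S}g_i$.

**Definition 1 (Mechanism).** A mechanism $\mathcal M$ consists of a finite message set for each of two players, I and II, and a probability distribution over samples for each pair of messages.

This is the definition of Cohen et al. It covers finite sequential procedures with chance moves, through their normal form.

Item $i$ has a value $x_i\in[0,1]$, known to the players but not to the planner. Ties are allowed.

**Definition 2 (Regular utility).** A function $u$ on samples is *$\Lambda$-regular for $x$* if, whenever $i\in S$, $j\notin S$, and $x_j\ge x_i$,

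$$x_j-x_i\ \le\ u\bigl((S\setminus\{i\})\cup\{j\}\bigr)-u(S)\ \le\ \Lambda\,(x_j-x_i).$$

Examples are $\varphi(x(S))$ for any $\varphi$ with slopes in $[1,\Lambda]$, and sums of the order statistics of the sample with weights in $[1,\Lambda]$. The definition allows risk aversion, risk seeking, and interactions among members. In the *game with utility $u$*, Player I maximizes and Player II minimizes $\mathbf E\,u(S)$.

Let $F$ and $F_S$ be the distribution functions of the values in the population and in the sample. Their distance is

$$W_x(S)=\int_0^1|F_S(\theta)-F(\theta)|\,d\theta=\frac1k\int_0^1\bigl|D_S(\{i:x_i>\theta\})\bigr|\,d\theta .$$

When values are normalized ranks, with no ties or with tie classes of equal size, this is the $L_1$ statistic of Cohen et al. It also bounds the difference between the sample mean and the population mean.

**Definition 3 (Error).** The error $\operatorname{err}_\Lambda(\mathcal M)$ is the supremum of $\mathbf E\,W_x(S)$ over all $x$, all $u$ that are $\Lambda$-regular for $x$, and all mixed Nash equilibria of the game with utility $u$.

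Under a uniformly random sample, $D_S(G)$ has mean zero and variance

$$v(G)=p(1-p)\,\frac{|G|\,(n-|G|)}{n-1}\ \le\ \frac k4 .$$

**Definition 4 (Safety).** For $R\ge1$, a mechanism is *$R$-safe* if $\mathbf E\,D_S(G)^2\le R^2v(G)$ for every pair of messages and every group $G$.

**Remark 1.** It is equivalent to require the inequality in every equilibrium under all preferences. Indeed, if both players have utility $D_S(G)^2$, then a pair of messages that maximizes its expectation is an equilibrium.

**Example 1 (Lottery).** A uniformly random sample is $1$-safe. Its error is of order $k^{-1/2}$.

**Example 2 (Quantile mechanism).** Let $n=(2m+1)k$. One player forms $k$ disjoint sets, one of size $m+1$ and the rest of size $2m+1$, and her opponent takes an item from each. The error is below $1/(2k)$ (Cohen et al., 2026). But if a pair of messages selects $S$ with certainty, then the group $G=S$ has $D_S(G)\ge k/2$. So neither this nor any other deterministic mechanism is $R$-safe for $R<\sqrt k$.

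## 5 Maximizing Representativeness Subject to Safety

The mechanism has two ingredients. The first is a lottery that is nearly as good as the uniform one for every group, and is balanced on several rankings at once. Throughout, $C$ denotes an absolute constant that may change from line to line.

**Lemma 1 (Balanced draw).** *Let $0<\delta\le1$ and $k\ge64/\delta^2$. To every finite nonempty multiset of rankings one can assign a random sample $S$ with the following properties.*

*(a) $\Pr(i\in S)=p$ for every item $i$.*

*(b) $\operatorname{Var}g(S)\le(1+\delta/2)\,p(1-p)\,\|g\|_2^2$ for every $g\in\mathbb R^n$.*

*(c) If a ranking makes up a fraction $f>0$ of the multiset, then, with $U$ ranging over its upper sets,*

$$\max_U\mathbf E|D_S(U)|\le\frac{C\log k}{\sqrt{\delta f}},\qquad \mathbf E\max_U|D_S(U)|\le\frac{C\log^{3/2}k}{\sqrt{\delta f}} .$$

The second ingredient turns disagreement between two rankings into exchanges. A pair of items is *discordant* if the two rankings order it differently. Let $x^\tau$ be the rearrangement of the entries of $x$ that is weakly increasing along the ranking $\tau$. Thus $\|x-x^\tau\|_1$ measures how far $\tau$ is from the truth.

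**Lemma 2 (Exchange matching).** *For every two rankings there is a random collection $\mathcal P$ of disjoint discordant pairs such that, whenever $x$ is weakly increasing along one of the rankings and $\tau$ is the other,*

$$\mathbf E\sum_{\{i,j\}\in\mathcal P}|x_i-x_j|\ \ge\ \tfrac18\|x-x^\tau\|_1 .$$

**Example 3 (Ballot mechanism).** The parameters are $\delta$, an integer $M\ge1$, and a probability $\rho>0$.

1. A number $a$ is drawn uniformly from $\{M+1,\dots,2M\}$ and announced. Player I receives $a$ ballots, and Player II receives $3M-a$.
2. The players simultaneously write a ranking on each of their ballots. Their first ballots, $\tau_I$ and $\tau_{II}$, are their *lead ballots*.
3. A provisional sample $S_0$ is drawn by Lemma 1 from the multiset of all $3M$ ballots.
4. Independently, $\mathcal P$ is drawn by Lemma 2 from the lead ballots. Write each pair as $(i,j)$, where $j$ is above $i$ in $\tau_I$ and below $i$ in $\tau_{II}$. If $i\in S_0$ and $j\notin S_0$, then $j$ replaces $i$ with probability $\rho$, independently across pairs. The result is the sample $S$.

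Player I wants high items and Player II wants low ones. Every replacement is therefore one that both players claim to want.

**Theorem 1 (Optimal safe mechanisms).** *Let $0<\delta\le1$, $k\ge64/\delta^2$, and $1+\delta\le R\le\sqrt k$.*

*(i) The Ballot mechanism with $\rho=(R-1)/(4\sqrt k)$ and $M=\lceil\rho^{-1/2}\rceil$ is $R$-safe. For every $\Lambda\ge1$, its error is at most*

$$\frac{C\Lambda}{\delta}\,R^{-1/4}\,k^{-7/8}\,\log k .$$

*(ii) For every $\Lambda>1$ there is $c_\Lambda>0$, depending only on $\Lambda$, such that every $R$-safe mechanism satisfies*

$$\operatorname{err}_\Lambda(\mathcal M)\ \ge\ c_\Lambda\,R^{-1/4}\,k^{-7/8}\,(\log k)^{-1/4}.$$

Neither bound depends on $n$. At $R=\sqrt k$, both give the rate $1/k$ of the Quantile mechanism, up to logarithms.

To see why (i) holds, ignore logarithms and measure everything in seats. Each player holds at least a third of the ballots, so either can force a nearly perfect draw. Transferring $M$ ballots from one player to the other therefore changes the value of the draw by $O(1)$. On average over $a$, a single ballot is worth $O(1/M)$. This is why the number of ballots is random.

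A lead ballot that misplaces a typical item by $d$ seats costs about $\rho d$ in replacements. Hence $d$ is at most of order $1/(\rho M)$ in equilibrium. The draw is balanced on the lead ballot to within $\sqrt M$, and the misplaced items add noise of size $\sqrt d$. The total is

$$\sqrt M+\frac1{\sqrt{\rho M}},$$

whose minimum over $M$ is of order $\rho^{-1/4}$. Safety permits $\rho$ of order $R/\sqrt k$, which gives the stated rate.

For (ii), we follow the value of the game as preferences change. Safety implies that the value moves little when nearby items are reordered. Accuracy implies that it moves little when Player I is rewarded for samples that misrepresent the current order. We alternate these two changes through many orders. No sample represents all of them, so the rewards accumulate, and the value must eventually rise a great deal. These three facts are incompatible if the mechanism is both too safe and too accurate.

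**Remark 2.** The proof of (ii) uses only a bound on each group's *expected* number of seats. It also shows that, for $\Lambda>1$, a mechanism that always gives every item probability exactly $p$ has error of order at least $k^{-1/2}$. Some departure from equal chances, such as the replacement step, is unavoidable.

## 6 Extensions

### 6.1 Ordinal Mechanisms

In the Quantile mechanism, a player who knows the ranking knows how to play. Say that $u$ is *increasing along $\sigma$* if replacing an item by one that is higher in $\sigma$ never lowers $u$. A mechanism is *ordinal* if, for every ranking $\sigma$, some pair of mixed strategies is an equilibrium for all utilities that are increasing along $\sigma$. The Quantile mechanism and the lottery are both ordinal.

**Theorem 2.** *There is an absolute $c>0$ such that every $R$-safe ordinal mechanism satisfies $\operatorname{err}_\Lambda(\mathcal M)\ge c/(R\sqrt k\,\log k)$ for every $\Lambda\ge1$.*

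For fixed $R$, the lottery is therefore optimal among ordinal mechanisms, up to a logarithm. No randomized variant of cut-and-choose that remains ordinal can attain the rate of Theorem 1.

### 6.2 Non-Antagonistic Players

The Ballot mechanism is safe under all preferences. It also offers two guarantees outside the zero-sum case.

**Theorem 3.** *Consider the mechanism of Theorem 1(i).*

*(i) Suppose Player I maximizes $u_I$ and Player II minimizes $u_{II}$, where both functions are $\Lambda$-regular for $x$. If each plays a maxmin strategy for her own objective, then $\mathbf E\,W_x(S)$ obeys the bound in Theorem 1(i).*

*(ii) For every ranking, each player has a strategy under which, whatever her opponent does,*

$$\mathbf E\max_U\bigl(p|U|-|S\cap U|\bigr)\le C\delta^{-1/2}\log^{3/2}k,$$

*where $U$ ranges over the upper sets of that ranking.*

By part (ii), each party keeps the proportionality guarantee of Takatsuji (2026), up to an expected shortfall of polylogarithmically many seats.

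### 6.3 One Player

Suppose that only Player I can be consulted, so that Player II has a single message.

**Theorem 4.** *For every $\Lambda>1$ there is $c_\Lambda>0$ such that every $R$-safe one-player mechanism satisfies $\operatorname{err}_\Lambda(\mathcal M)\ge c_\Lambda/(R\sqrt k)$.*

Both players know the same things, so the second adds no information. The improvement in Theorem 1 comes from the conflict between them.

## 7 Conclusion

A planner can keep almost all of the lottery's protection and still benefit from adversaries who know the population. The best error compatible with that protection is $k^{-7/8}$, up to logarithms. Reaching it requires two parties, slightly unequal selection probabilities, and strategies that respond to cardinal preferences.

Three questions remain open. We do not know whether the same rate is attainable uniformly over all strictly increasing utilities, in all Nash equilibria of non-zero-sum games, or for the Kolmogorov–Smirnov statistic. Our lower bound applies in each case.

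# Appendix

## Proof of Lemma 1

Say that $X$ is *subgaussian with parameter $\nu$* if $\mathbf Ee^{tX}\le e^{\nu t^2/2}$ for all real $t$. This implies $\mathbf EX=0$ and $\mathbf EX^2\le\nu$. We use the subgaussian bound for the Gram–Schmidt Walk design, in the following form.

**Fact (Harshaw et al., 2024).** *Let $0<\phi<1$, and let $(w_e)$ be finitely many vectors of Euclidean norm at most $\xi$. There are random signs $z_e\in\{-1,1\}$ such that, for all vectors $g$ and $\zeta$, the sum $\sum_eg_ez_e$ is subgaussian with parameter $\|g\|_2^2/\phi$, and $\sum_ez_e\langle\zeta,w_e\rangle$ is subgaussian with parameter $\xi^2\|\zeta\|_2^2/(1-\phi)$.*

Take $\phi=1/(1+\delta/4)$, so that $1-\phi\ge\delta/5$.

**Step 1: The construction.** Suppose the multiset contains $N$ rankings, and let $h=\lceil\log_2k\rceil$. Cut each ranking into $2^h$ consecutive *segments* of nearly equal size. Each segment $J$ has $p|J|\le3/2$. Repeated halving of the list of segments gives $h$ levels of dyadic intervals.

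Give item $i$ a vector $\chi_i$ with one coordinate for each dyadic interval of each of the $N$ rankings. The coordinate is $(Nh)^{-1/2}$ if the interval contains $i$, and zero otherwise. These are nonnegative unit vectors, so $\|\chi_i-\chi_l\|_2\le\sqrt2$.

Choose $K$ with $2^K\ge n$. We construct vectors $y^K,\dots,y^0$. The entries of $y^j$ sum to $k$, and each equals $2^{-j}\lfloor2^jp\rfloor$ or $2^{-j}(\lfloor2^jp\rfloor+1)$. Choose $y^K$ uniformly among such vectors.

Given $y^j$ with $j\ge1$, call an item *active* if its entry is an odd multiple of $2^{-j}$. Since the entries take two possible values and sum to $k$, the number $n_j$ of active items is nonrandom and even. Pair the active items uniformly at random, and apply the Fact to the vectors $\chi_i-\chi_l$ of the pairs $e=(i,l)$. Add $2^{-j}z_e$ to entry $i$ and subtract it from entry $l$. The result $y^{j-1}$ has the required form. Finally, $y^0$ is the indicator of a sample $S$.

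The sequence is a martingale whose entries have mean $p$. This proves (a).

**Step 2: The variance.** Each $y_i^j$ has the same two possible values and the same mean. Hence every item is active at stage $j$ with probability $n_j/n$. Adding the variances of one item's increments gives

$$\sum_j4^{-j}n_j/n\le p(1-p).$$

If $n_j\ge2$, two given active items are paired with probability $1/(n_j-1)$. By the Fact,

$$\mathbf E\langle g,y^{j-1}-y^j\rangle^2\le\frac{4^{-j}}{\phi\,(n_j-1)}\,\mathbf E\sum_{i<l\text{ active}}(g_i-g_l)^2\le\frac{4^{-j}}\phi\cdot\frac{n_j^2}{(n_j-1)\,n}\,\|g\|_2^2 .$$

We have $n_j^2/(n_j-1)\le n_j+2$. Also, $\operatorname{Var}\langle g,y^K\rangle\le4^{-K}\|g\|_2^2/2\le\|g\|_2^2/(3n)$. Therefore

$$\operatorname{Var}g(S)\le\frac1\phi\Bigl(p(1-p)+\frac1n\Bigr)\|g\|_2^2\le\Bigl(1+\frac\delta4\Bigr)\Bigl(1+\frac2k\Bigr)p(1-p)\|g\|_2^2 .$$

Since $2/k\le\delta/5$, this proves (b).

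**Step 3: Balance.** Let $U$ be a proper upper set of the given ranking that is a union of segments. It is a disjoint union of at most $h$ dyadic intervals. Let $\zeta$ equal $\sqrt{Nh}/(fN)$ on these intervals in each of the $fN$ copies of the ranking, and zero elsewhere. Then $\langle\zeta,\chi_i\rangle=\mathbf 1_{i\in U}$ and $\|\zeta\|_2^2\le h^2/f$.

Conditionally on the past and on the pairing, $y^{j-1}(U)-y^j(U)$ is subgaussian with parameter $4^{-j}\cdot10h^2/(\delta f)$. So $y^0(U)-y^K(U)$ is subgaussian with parameter $4h^2/(\delta f)$. Moreover, $\bigl|y^K(U)-p|U|\bigr|\le1$.

There are at most $2k$ such sets, so both bounds in (c) hold for them, the second by the maximal inequality for subgaussian variables. Any other upper set lies between two unions of segments $U^-\subset U^+$ that differ by one segment, and

$$|D_S(U)|\le\max\{|D_S(U^-)|,|D_S(U^+)|\}+3/2 .\qquad\blacksquare$$

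## Proof of Lemma 2

Let the rankings be $\sigma$ and $\tau$, and let $x$ be weakly increasing along $\sigma$. Give each discordant pair the weight $|x_i-x_j|$. Scan these pairs in decreasing order of weight, and keep a pair if it is disjoint from those already kept. Let $\omega$ be the total weight kept. Let $e_i$ be the weight of the kept pair containing $i$, or zero if there is none. Every discordant pair satisfies $|x_i-x_j|\le e_i+e_j$.

If $j$ is below $i$ in $\tau$, then either the pair is discordant or $x_j\le x_i$. In both cases $x_j-e_j\le x_i+e_i$. Define

$$z_i=\max\{x_j-e_j:\ j=i\text{ or }j\text{ is below }i\text{ in }\tau\}.$$

Then $z$ is weakly increasing along $\tau$, and $|z_i-x_i|\le e_i$. Hence $\|x-z\|_1\le2\omega$. Sorting two vectors in the same order does not increase their $\ell_1$ distance, so $\|x^\tau-z\|_1\le2\omega$ as well. Thus $\omega\ge\frac14\|x-x^\tau\|_1$.

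It remains to make the matching independent of $x$. We have

$$\|x-x^\tau\|_1=\int\bigl|\{i:x_i>\theta\}\,\triangle\,\{i:x^\tau_i>\theta\}\bigr|\,d\theta, \tag{1}$$

and the two sets are upper sets of $\sigma$ and of $\tau$ of the same size. So both (1) and the weight of a fixed matching are linear in the gaps between consecutive values of $x$.

Consider the finite zero-sum game in which one side picks a matching of discordant pairs, the other picks $x$ to be the indicator of an upper set of $\sigma$, and the payoff is the weight of the matching minus $\frac14\|x-x^\tau\|_1$. We have shown that every mixed strategy of the second side has a reply with nonnegative payoff. By the minimax theorem and linearity, some random matching has expected weight at least $\frac14\|x-x^\tau\|_1$ for every $x$ that is weakly increasing along $\sigma$.

Construct a second random matching with the roles of $\sigma$ and $\tau$ exchanged, and choose between the two by a fair coin. $\blacksquare$

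## Proof of Theorem 1(i)

Note that $\rho\le1/4$.

**Step 1: Safety.** Fix all ballots and a group $G$. Since $|S_0|=k$, Lemma 1 applied to $g_i=\mathbf 1_{i\in G}-|G|/n$ gives

$$\mathbf E\,D_{S_0}(G)^2\le(1+\delta/2)\,v(G).$$

Let $\mu=p\min\{|G|,n-|G|\}$. Then $\mu\le k/2$ and $\mu\le4v(G)$. Given $\mathcal P$, let $G'$ consist of the first members of the pairs that have exactly one member in $G$. Then $p|G'|\le\mu$. The replacements change $|S_0\cap G|$ by at most $Y$, where $Y$ is conditionally binomial with $|S_0\cap G'|$ trials and success probability $\rho$. By Lemma 1,

$$\mathbf EY^2\le\rho\mu+\rho^2\bigl(\mu^2+\tfrac32\mu\bigr)\le(10\rho+2\rho^2k)\,v(G)\le\tfrac12(R-1)^2v(G).$$

The last step uses $\sqrt k\ge8/\delta\ge8/(R-1)$. By the triangle inequality,

$$\bigl(\mathbf E\,D_S(G)^2\bigr)^{1/2}\le\Bigl(1+\frac\delta4+\frac34(R-1)\Bigr)\sqrt{v(G)}\le R\sqrt{v(G)} .$$

For the rest of the proof, fix $x$, a $\Lambda$-regular $u$, and a ranking $\sigma$ along which $x$ is weakly increasing. Write $U_\theta=\{i:x_i>\theta\}$ and $d(\tau)=p\,\|x-x^\tau\|_1$.

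**Step 2: A truthful lead ballot punishes a false one.** Lemma 1(b), applied to the indicator of $\{i,j\}$, shows that the indicators of $i\in S_0$ and $j\in S_0$ have covariance at most $p(1-p)/2$. Hence, whatever the ballots,

$$\Pr(i\in S_0,\ j\notin S_0)\ge p(1-p)/2\ge p/4 .$$

If $\tau_I=\sigma$, each replacement raises $u$ by at least $|x_i-x_j|$. If $\tau_{II}=\sigma$, each replacement lowers $u$ by at least this amount. By Lemma 2, conditionally on the ballots,

$$\begin{aligned}\mathbf E\,u(S)&\ge\mathbf E\,u(S_0)+\tfrac{\rho}{32}\,d(\tau_{II})&&\text{if }\tau_I=\sigma,\\ \mathbf E\,u(S)&\le\mathbf E\,u(S_0)-\tfrac{\rho}{32}\,d(\tau_I)&&\text{if }\tau_{II}=\sigma.\end{aligned}\tag{2}$$

**Step 3: One ballot is worth little.** For $M\le\ell\le2M$, consider an auxiliary zero-sum game without replacements. One ballot is fixed to be $\sigma$, Player I fills $\ell$ ballots, and Player II fills the other $3M-1-\ell$. The payoff is $\mathbf E\,u(S_0)$. Let $V_\ell$ be its value.

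Fix a sample $S^*$ with $|D_{S^*}(U)|\le1$ for every upper set $U$ of $\sigma$. For instance, take the $t$-th highest item whenever $\lfloor pt\rfloor>\lfloor p(t-1)\rfloor$. Match the items of $S_0\setminus S^*$ to those of $S^*\setminus S_0$ in increasing order of value, and exchange them one at a time. Regularity gives

$$|u(S_0)-u(S^*)|\le\Lambda\int_0^1\bigl|D_{S_0}(U_\theta)-D_{S^*}(U_\theta)\bigr|\,d\theta .$$

By writing $\sigma$ on all her ballots, either player ensures that $\sigma$ makes up at least a third of the multiset. Lemma 1(c) then yields $|V_\ell-u(S^*)|\le C\Lambda\delta^{-1/2}\log k$. Define

$$V^-=\frac1M\sum_{a=M+1}^{2M}V_{a-1},\qquad V^+=\frac1M\sum_{a=M+1}^{2M}V_a .$$

The difference telescopes:

$$V^+-V^-=\frac{V_{2M}-V_M}{M}\le\frac{C\Lambda\log k}{\sqrt\delta\,M}. \tag{3}$$

**Step 4: Optimal lead ballots are nearly truthful.** Let $\alpha_I^0$ be the following strategy of Player I. Given $a$, she leads with $\sigma$ and fills her other $a-1$ ballots optimally for the auxiliary game with $\ell=a-1$. Let $\alpha_{II}^0$ be the strategy in which Player II leads with $\sigma$ and fills her other ballots optimally for the auxiliary game with $\ell=a$.

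The draw depends only on the multiset of ballots. So, by (2),

- $\alpha_I^0$ yields a payoff of at least $V^-+\frac\rho{32}\mathbf E\,d(\tau_{II})$ against any strategy of Player II;
- $\alpha_{II}^0$ yields a payoff of at most $V^+-\frac\rho{32}\mathbf E\,d(\tau_I)$ against any strategy of Player I.

In particular, the value of the mechanism game lies in $[V^-,V^+]$. An optimal strategy of Player I yields at least $V^-$ against $\alpha_{II}^0$. An optimal strategy of Player II yields at most $V^+$ against $\alpha_I^0$. By (3), all optimal strategies satisfy

$$\mathbf E\,d(\tau_I),\ \ \mathbf E\,d(\tau_{II})\ \le\ \bar d:=\frac{C\Lambda\log k}{\sqrt\delta\,\rho M}. \tag{4}$$

Every Nash equilibrium of a zero-sum game consists of optimal strategies.

**Step 5: The error.** Condition on all ballots, and let $U'_\theta=\{i:x_i^{\tau_I}>\theta\}$. This is an upper set of $\tau_I$, which makes up a fraction at least $1/(3M)$ of the multiset. Apply Lemma 1(c) to $U'_\theta$, and Lemma 1(a) and (b) to $g=\mathbf 1_{U_\theta}-\mathbf 1_{U'_\theta}$. We get

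$$\mathbf E|D_{S_0}(U_\theta)|\le C\sqrt{M/\delta}\,\log k+\sqrt{2p\,|U_\theta\triangle U'_\theta|}.$$

Integrating, and using (1) and Jensen's inequality,

$$k\,\mathbf E\,W_x(S_0)\le C\sqrt{M/\delta}\,\log k+\sqrt{2\,d(\tau_I)} .$$

Replacing $i$ by $j$ changes $kW_x$ by at most $|x_i-x_j|$. For a discordant pair with $x_i<x_j$, one of the lead ballots $\tau$ has $x_i^\tau\ge x_j^\tau$, and so

$$|x_i-x_j|\le|x_i-x_i^\tau|+|x_j-x_j^\tau| .$$

The pairs in $\mathcal P$ are disjoint, and each leads to a replacement with probability at most $\rho p$. Replacements therefore add at most $\rho\,(d(\tau_I)+d(\tau_{II}))$ to $k\,\mathbf E\,W_x$.

Now average over the ballots and use (4):

$$k\,\mathbf E\,W_x(S)\le C\sqrt{M/\delta}\,\log k+\sqrt{2\bar d}+2\rho\bar d\le C\Lambda\,\delta^{-1/2}\rho^{-1/4}\log k .$$

Since $\rho\ge\delta R/(8\sqrt k)$, the bound follows. $\blacksquare$

## Proof of Theorem 1(ii)

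Fix an $R$-safe mechanism, and let $w=k\cdot\operatorname{err}_\Lambda(\mathcal M)$. Let $b$ be the maximum of $|\mathbf E\,D_S(G)|$ over all pairs of messages and all groups. Safety gives $b\le R\sqrt k/2$. Steps 1–3 are also used in the proofs of Theorems 2 and 4.

**Step 1: Two properties of the value.** For any function $u$ on samples, let $V(u)$ be the value of the game with utility $u$. Under any pair of messages, $\sum_i|\Pr(i\in S)-p|\le2b$. Hence, for every additive function $g$,

$$\Bigl|V(u+g)-V(u)-p\sum_ig_i\Bigr|\le2b\,\|g\|_\infty . \tag{5}$$

Next, suppose that for every $\eta\in[0,1]$, every equilibrium for $u+\eta u'$ has $\mathbf E\,u'(S)\le\kappa$. We claim that

$$V(u+u')-V(u)\le\kappa. \tag{6}$$

For $\eta'>\eta$, take a strategy of Player I that is optimal at $\eta'$ and a strategy of Player II that is optimal at $\eta$. Under this pair,

$$V(u+\eta'u')-V(u+\eta u')\le(\eta'-\eta)\,\mathbf E\,u'(S).$$

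As $\eta'\downarrow\eta$, every limit point of Player I's strategies is optimal at $\eta$. So the Lipschitz function $\eta\mapsto V(u+\eta u')$ has upper right derivative at most $\kappa$, and (6) follows.

**Step 2: A family of populations.** Form $2k$ *cells* of $\lfloor n/(2k)\rfloor$ items each, and place them in positions $1,\dots,2k$. The leftover items form an extra cell in position $0$. Each of the $2k$ cells is entitled to $q=p\lfloor n/(2k)\rfloor\in[1/4,1/2]$ seats.

For an ordering $\pi$ of these cells, let $\operatorname{pos}_\pi(i)$ be the position of item $i$'s cell. Put $x_i^\pi=\operatorname{pos}_\pi(i)/(2k)$ and $H_t=\{i:\operatorname{pos}_\pi(i)\ge t\}$. Then

$$k\,W_{x^\pi}(S)=\frac1{2k}\sum_{t=1}^{2k}|D_S(H_t)| .$$

Each of the $2k$ cells has $|D_S|\ge1/4$, and is the difference of two consecutive sets $H_t$. It follows that $w\ge1/8$.

Let $\gamma=2^{-12}$, and let $s$ be the least power of two with

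$$\sqrt s\ge16w/\gamma^2 .$$

Then $4\le s\le Cw^2$. If $s>k$, the error is at least a constant times $k^{-1/2}$, and we are done. So assume $s\le k$.

Group the positions $1,\dots,ms$ into $m=\lfloor2k/s\rfloor\ge k/s$ consecutive *blocks* of length $s$. An *arrangement* is an ordering obtained by permuting the cells within each block. For an arrangement $\pi$ and $1\le t\le s/2$, let $T_{j,t}$ be the union of the cells in places $t,\dots,t+s/2-1$ of block $j$. Define

$$B_j(\pi,S)=\frac2s\sum_{t=1}^{s/2}|D_S(T_{j,t})|,\qquad\Phi_\pi(S)=\sum_{j=1}^mB_j(\pi,S).$$

Each $T_{j,t}$ is a difference of two of the sets $H_1,\dots,H_{2k}$, and none of these is used twice. Hence

$$\Phi_\pi(S)\le4m\cdot k\,W_{x^\pi}(S). \tag{7}$$

**Step 3: A fixed sample misrepresents a random arrangement.** We show that for every $S$ and $j$, a uniformly random arrangement satisfies

$$\Pr\bigl(B_j(\pi,S)\ge\gamma\sqrt s\bigr)\ge\gamma. \tag{8}$$

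Each $T=T_{j,t}$ is a uniformly random half of the block. Generate it by pairing the cells at random and choosing one cell of each pair by a fair coin. Let $N_c$ be the number of seats in cell $c$, and $Y$ the number in the block. Given the pairing,

$$D_S(T)=\frac{Y-qs}2+\frac12\sum_{\text{pairs }\{c,c'\}}\pm(N_c-N_{c'}).$$

If $Y<s/8$ or $Y>5s/8$, the first term is at least $s/16$ in absolute value. By symmetry, $|D_S(T)|\ge s/16$ with probability at least $1/2$.

Otherwise, at least $3s/8$ cells have no seat. The number $Y'\le Y$ of seats in cells whose partner has no seat then has mean at least $3Y/8$. So $Y'\ge Y/8\ge s/64$ with probability at least $1/4$. On this event, the second term has conditional standard deviation at least $\sqrt s/16$. The fourth moment of a sum with independent random signs is at most three times its squared variance. By the Paley–Zygmund inequality, the second term is at least $\sqrt s/32$ in absolute value with probability at least $3/16$. With at least half of this probability, its sign is also not opposite to that of the first term.

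In all cases, $\Pr(|D_S(T)|\ge\sqrt s/32)\ge1/64$. The fraction of indices $t$ for which this event occurs is therefore at least $1/128$ with probability at least $1/128$. This gives (8).

**Step 4: A slowly changing sample misrepresents many arrangements.** Let $\psi_\pi(S)$ be the fraction of blocks with $B_j(\pi,S)\ge\gamma\sqrt s$. By (7),

$$\psi_\pi(S)\le\frac{4k\,W_{x^\pi}(S)}{\gamma\sqrt s}. \tag{9}$$

Let $\operatorname{dist}(S,S')$ be half the $\ell_1$ distance between the vectors of seat counts in the $2k+1$ cells. It is the number of seats that must change cells to turn one vector into the other.

Set $r=\lceil C_1s\log k\rceil$, where $C_1$ is a large absolute constant. We claim that there are arrangements $\pi_1,\dots,\pi_r$ such that, for all samples $S_1,\dots,S_r$,

$$\sum_{t<r}\operatorname{dist}(S_t,S_{t+1})\le k\quad\Longrightarrow\quad\sum_{t\le r}\psi_{\pi_t}(S_t)\ge\frac{\gamma r}2 . \tag{10}$$

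Choose the arrangements independently and uniformly. Both sums depend only on the seat counts. For a fixed sequence of count vectors, $m\sum_t\psi_{\pi_t}(S_t)$ is a sum of $rm$ independent indicators, each with mean at least $\gamma$ by (8). By Chernoff's bound, the conclusion of (10) fails with probability at most

$$e^{-\gamma rm/8}\le e^{-\gamma C_1k\log k/8}.$$

A sequence that satisfies the premise is determined by its first vector and a list of at most $k$ moves. Each move specifies a time and two cells. The number of such sequences is at most

$$(2k+1)^k\bigl(r(2k+1)^2+1\bigr)^k\le(30rk^3)^k\le(60C_1k^5)^k .$$

For large $C_1$, the union bound proves the claim.

**Step 5: A sequence of utilities.** Let $\lambda=2k/(\gamma r)$. Define $\Psi_0=0$ and

$$\Psi_t(S)=\min_{S'}\bigl\{\Psi_{t-1}(S')+\lambda\psi_{\pi_t}(S')+\operatorname{dist}(S',S)\bigr\}.$$

These functions have three properties.

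- Each $\Psi_t$ is $1$-Lipschitz with respect to $\operatorname{dist}$.
- $\Psi_t-\Psi_{t-1}\le\lambda\psi_{\pi_t}$, as one sees by taking $S'=S$.
- $\Psi_r\ge k$ everywhere. Indeed, unfolding the recursion gives a minimum over sequences of samples. By (10), each sequence either travels a distance greater than $k$, or pays at least $\lambda\gamma r/2=k$ through the terms $\lambda\psi_{\pi_t}$.

Let $A=(\Lambda+1)/(\Lambda-1)$ and $L_t(S)=A\sum_{i\in S}\operatorname{pos}_{\pi_t}(i)$. If $\Psi$ is $1$-Lipschitz, then moving a seat up by $h\ge0$ positions in $\pi_t$ raises $L_t+\Psi$ by between $(A-1)h$ and $(A+1)h$. Since $(A+1)/(A-1)=\Lambda$, the function $L_t+\Psi$ is a positive multiple of a $\Lambda$-regular utility for $x^{\pi_t}$.

**Step 6: Following the value.** The last observation applies to every utility on the segment from $L_t+\Psi_{t-1}$ to $L_t+\Psi_t$. In every equilibrium for such a utility, (9) and the definition of $w$ give

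$$\mathbf E(\Psi_t-\Psi_{t-1})\le\frac{4\lambda w}{\gamma\sqrt s}\le\frac k{2r}.$$

By (6),

$$V(L_t+\Psi_t)-V(L_t+\Psi_{t-1})\le\frac k{2r}.$$

Put $L_{r+1}=L_1$. The function $L_{t+1}-L_t$ is additive. Its coefficients sum to zero and are at most $As$ in absolute value. By (5),

$$V(L_{t+1}+\Psi_t)-V(L_t+\Psi_t)\le2Asb .$$

Sum both inequalities over $t$. Since $\Psi_r\ge k$,

$$k\le V(L_1+\Psi_r)-V(L_1)\le\frac k2+2Asbr .$$

Thus $k\le4Asbr\le CA\,b\,w^4\log k$. With $b\le R\sqrt k/2$, we obtain

$$\operatorname{err}_\Lambda(\mathcal M)=\frac wk\ge c_\Lambda\,R^{-1/4}k^{-7/8}(\log k)^{-1/4}.$$

If $b=0$, the inequality $k\le4Asbr$ is impossible, so $s>k$. This proves Remark 2. $\blacksquare$

## Proof of Theorem 2

Use the notation of Steps 1–3 above. We may again assume $s\le k$. For each arrangement $\pi$, fix a ranking that refines it, and let $\mathbf E_\pi$ denote expectation under the ordinal equilibrium for that ranking. This is an equilibrium for the additive utility $x^\pi(S)$. So (7) gives $\mathbf E_\pi\Phi_\pi\le4mw$.

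Fix an arrangement $\pi^0$. By (8), some arrangement $\pi$ satisfies $\mathbf E_{\pi^0}\Phi_\pi\ge\gamma^2m\sqrt s\ge16mw$. We bound the difference between these two expectations.

Fix $t$, and take the sets $T_{j,t}$ defined by $\pi$. Let $T=\bigcup_jT_{j,t}$ and $\Phi(S)=\sum_j|D_S(T_{j,t})|$. Call $g\in\mathbb R^n$ *adapted* to an arrangement $\pi'$ if

- it is constant on cells and weakly increasing along $\pi'$; and
- it rises by at least $2$ at every boundary of a block, and wherever membership in $T$ changes.

A replacement changes $\Phi$ by at most $2$, and leaves it unchanged if it crosses no such point. So both $g$ and $g+\Phi$ are increasing along the ranking that refines $\pi'$. By ordinality,

$$\mathbf E_{\pi'}\Phi=V(g+\Phi)-V(g).$$

If two arrangements have adapted vectors within distance $6$ in the maximum norm, then by (5) their expectations of $\Phi$ differ by at most $24b$.

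For $0\le h\le\log_2s$, form $\pi^h$ from $\pi^0$ as follows. Cut each block into runs of $2^h$ cells, and move the cells of $T$ to the top of each run. Consider the sequence

$$\pi^0,\ \pi^1,\ \dots,\ \pi^{\log_2s},\ \pi .$$

Two consecutive terms differ only inside the runs of a common partition: the runs of length $2^{h+1}$ for $\pi^h$ and $\pi^{h+1}$, and the blocks for the last two terms. Under both terms, each of these runs consists of at most four stretches on which membership in $T$ is constant. Give the stretches of the $l$-th run the weights $8l,8l+2,\dots$, in order. Give the cells below and above all blocks fixed weights that are sufficiently low and high. The two vectors are adapted and lie within distance $6$.

Hence $\mathbf E_{\pi^0}\Phi\le\mathbf E_\pi\Phi+24b(1+\log_2s)$. Averaging over $t$ gives $12mw\le Cb\log k$. Since $m\ge k/(Cw^2)$ and $b\le R\sqrt k/2$, we conclude that $w/k\ge c/(R\sqrt k\log k)$. $\blacksquare$

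## Proof of Theorem 3

(i) A maxmin strategy of Player I is optimal in the zero-sum game with utility $u_I$. A maxmin strategy of Player II is optimal in the zero-sum game with utility $u_{II}$. Each therefore satisfies its bound in (4). Step 5 of the proof of Theorem 1(i) uses nothing else about the strategies.

(ii) Player I writes the given ranking on all her ballots. Player II, to obtain the guarantee for herself, writes its reverse on all of hers. Each holds at least a third of the ballots, and complementary groups have opposite values of $D_{S_0}$. So Lemma 1(c) gives the bound for $S_0$. Every replacement moves a seat up in the given ranking, and hence cannot reduce the number of seats of an upper set. $\blacksquare$

## Proof of Theorem 4

Use the notation of the proof of Theorem 1(ii), and assume again that $s\le k$. Now $V(u)$ is the maximum of $\mathbf E\,u(S)$ over Player I's messages. Let

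$$g^\pi(S)=\frac{2A}s\sum_{i\in S}\operatorname{pos}_\pi(i).$$

Moving a seat by $h$ positions in $\pi$ changes $\Phi_\pi$ by at most $2h/s$, because each set $H_t$ enters $\Phi_\pi$ at most once. So $g^\pi+\Phi_\pi$ is a positive multiple of a $\Lambda$-regular utility for $x^\pi$. Evaluating at a message that is optimal for this utility, and using (7),

$$V(g^\pi+\Phi_\pi)-V(g^\pi)\le4mw .$$

Fix an arrangement $\pi^0$ and a message that is optimal for $g^{\pi^0}$. By (8), there is an arrangement $\pi$ with $\mathbf E\,\Phi_\pi\ge\gamma^2m\sqrt s\ge16mw$ under this message. Hence

$$V(g^{\pi^0}+\Phi_\pi)-V(g^{\pi^0})\ge16mw .$$

The coefficients of $g^\pi-g^{\pi^0}$ are at most $2A$ in absolute value. Applying (5) twice gives $12mw\le8Ab$. Since $m\ge k/(Cw^2)$ and $b\le R\sqrt k/2$, we conclude that $w/k\ge c_\Lambda/(R\sqrt k)$. $\blacksquare$
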